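\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newenvironment{rmk}{\begin{rem} \em}{\end{rem}}

\begin{document}

\title[Steady Ricci Solitons from Power Series]
{Steady Ricci Solitons and Ricci-flat Metrics from Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the complete steady Ricci solitons and Ricci-flat
metrics of Buzano, Dancer, Gallaugher and Wang. When the radius of the collapsing
circle is used as coordinate, each metric is described on the whole manifold by
power series with nonnegative coefficients. These converge by comparison with
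Hamilton's cigar, and the radius of convergence is the radius of the circle at
infinity.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

This article is concerned with steady gradient Ricci solitons of warped product
type. Such a soliton is a complete Riemannian metric $\bar g$ together with a
function $u$, the {\em potential}, for which
\begin{equation} \label{soliton}
\ric(\bar g) + \hess(u) = 0.
\end{equation}
It is {\em nontrivial} if $\bar g$ is not Ricci-flat. The basic examples are
Hamilton's cigar \cite{Ha} and Bryant's rotationally symmetric solitons. Ivey
\cite{Iv} and Dancer and Wang \cite{DW2} extended the latter to warped products
with several Einstein factors.

Buzano, Dancer, Gallaugher and Wang (\cite{BDGW}, see also \cite{BDW}) proved that
for any compact Einstein manifolds $M_2, \ldots, M_r$ of positive scalar curvature,
$\R^2 \times M_2 \times \cdots \times M_r$ carries an $(r-1)$-parameter family of
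non-homothetic steady solitons. At infinity the circles in $\R^2$ approach a fixed
length, while the other factors open up like a paraboloid. The case $r=2$ goes back
to Ivey. They also found an $(r-2)$-parameter family of complete Ricci-flat metrics,
related to those of B\"ohm \cite{Bo}. We shall reprove both results (Theorems
\ref{mainthm} and \ref{flatthm}).

The proof in \cite{BDGW} takes its local solutions from Buzano's theorem on the
singular initial value problem \cite{Buz}. It converts them into trajectories leaving
a non-hyperbolic zero of a vector field on $\R^{2r}$, and follows these by adapting
several arguments from \cite{DW2}. Wink \cite{Wi1} later gave a proof that also covers
quasi-Einstein metrics, again starting from a singular initial value theorem, and
Nienhaus and Wink \cite{NW} note that their construction of expanders recovers these
examples too. There are also arguments which work directly with arclength. Wink
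\cite{Wi2} showed that a local solution is complete if its shape operator stays
positive. Appleton \cite{Ap}, for line bundles over K\"ahler-Einstein manifolds,
proved local existence by majorants, and then used separate continuation and
phase plane arguments.

Here we obtain the whole metric in one step. With the radius $\rho$ of the circle as
coordinate, the equations become a system of Liouville type on a flat disc. Its
formal solution has nonnegative coefficients and is dominated term by term by that of
a cigar, so it converges. Smoothness where the circle collapses is then evident, and
the metric is already complete over the disc of convergence. The asymptotics follow
from l'H\^opital's rule. Thus we need neither a singular initial value theorem nor a
phase space. Apart from the Ricci tensor of a warped product and basic facts on regular
ordinary differential equations, the only result we quote is Pringsheim's theorem on
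power series. The method does depend on the collapsing factor being a circle, so it
is less general than that of \cite{Wi1}.

Some of the ingredients are well known. The variable $\log \rho$ is a weighted form of
the harmonic time of multidimensional cosmology, in which the Einstein equations become
a Toda-like system; see e.g.\ \cite{IM}, and \cite{Iva} for expansions of such systems
in a squared radius. Local series for warped product solitons appear in \cite{Ap} and
\cite{Bet}. The conservation law (\ref{cons}) and the monotonicity of $\xi$ below are
used throughout \cite{DW2} and \cite{BDGW}. What we add is the positivity of the
coefficients and the comparison with the cigar, which make the series a global
construction.

\section{\bf Multiple warped products}

Let $r \geq 2$. The index $i$, in sums and elsewhere, will run from $2$ to $r$.
Let $(M_i, h_i)$ be closed connected manifolds of dimension $d_i$ with
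$\ric(h_i) = \lambda_i h_i$ and $\lambda_i > 0$, so that $d_i \geq 2$. Put
$M = M_2 \times \cdots \times M_r$ and $n = 1 + \sum d_i$. We consider a potential
$u(t)$ and a metric
\begin{equation} \label{metric}
\bar g = dt^2 + \rho(t)^2\, d\theta^2 + \sum g_i(t)^2\, h_i,
\qquad \theta \in \R/2\pi\mathbb{Z}.
\end{equation}
The level sets of $t$ have principal curvatures $L_1 = \dot\rho/\rho$ and
$L_i = \dot g_i/g_i$, and scalar curvature $S = \sum d_i \lambda_i/g_i^2$. We write
\[
\xi = L_1 + \sum d_i L_i - \dot u.
\]
By the standard curvature formulae (cf.\ \cite{DW1}), the mixed components of
(\ref{soliton}) hold identically, and the tangential and normal components are
\begin{gather}
\dot L_1 + \xi L_1 = 0, \qquad \dot L_i + \xi L_i = \frac{\lambda_i}{g_i^2},
   \label{tang} \\
\dot\xi = - L_1^2 - \sum d_i L_i^2. \label{normal}
\end{gather}

Fix constants $c \geq 0$ and $l_i > 0$, and let $a_i = \lambda_i/l_i^2$. We substitute
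\[
u = -f, \qquad g_i = l_i e^{x_i}, \qquad w = f + \sum d_i x_i, \qquad V = \rho e^w,
\]
so that $\xi = \dot V/V$. The first equation in (\ref{tang}) says that
$V L_1 = e^w \dot\rho$ is constant. This suggests treating $f$ and $x_i$ as functions
of $\rho$, and {\em defining}
\[
t = \int_0^\rho e^w \, d\rho.
\]
Let $\Delta = \frac{d^2}{d\rho^2} + \frac{1}{\rho}\frac{d}{d\rho}$ be the Euclidean
Laplacian on radial functions in the plane. The system we shall solve is
\begin{equation} \label{system}
\Delta f = c^2 e^{2w}, \qquad \Delta x_i = a_i e^{2(w - x_i)}.
\end{equation}

\begin{lemma} \label{reduction}
Let $f$ and $x_i$ be power series in $\rho^2$ without constant term, which converge
and satisfy $(\ref{system})$ on the disc $B = \{\rho < \alpha\} \subset \R^2$. Then
$\bar g$ and $u$ are real analytic on $B \times M$ and satisfy $(\ref{soliton})$.
Moreover, for $\rho > 0$,
\begin{gather}
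\dot\xi + \xi^2 = \ddot V/V = c^2 + S, \label{Veq} \\
\xi^2 = c^2 + S + L_1^2 + \sum d_i L_i^2. \label{cons}
\end{gather}
\end{lemma}

\begin{proof}
Analyticity, including at $\rho = 0$, follows from
\[
dt^2 + \rho^2 d\theta^2 = (d\rho^2 + \rho^2 d\theta^2)
   + \frac{e^{2w} - 1}{\rho^2}\, (\rho\, d\rho)^2.
\]
Let a prime denote $\rho \frac{d}{d\rho} = V \frac{d}{dt}$. Since
$\rho^2 \Delta y = y''$, the system (\ref{system}) gives
\[
f'' = c^2 V^2, \qquad x_i'' = \lambda_i V^2/g_i^2, \qquad w'' = (c^2 + S) V^2.
\]
So differentiating the identities
\begin{equation} \label{first}
V L_1 = 1, \qquad V L_i = x_i', \qquad V \xi = \dot V = 1 + w'
\end{equation}
yields (\ref{tang}) and (\ref{Veq}). Next, $f''' = 2(1 + w') f''$ and
$x_i''' = 2(1 + w' - x_i')\, x_i''$, whence
$w''' = 2(1 + w')\, w'' - 2 \sum d_i x_i' x_i''$. All primed quantities vanish at
$\rho = 0$, so this integrates to
\[
w'' = (1 + w')^2 - 1 - \sum d_i (x_i')^2.
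\]
Dividing by $V^2$ we get (\ref{cons}), and subtracting (\ref{cons}) from (\ref{Veq})
we get (\ref{normal}). Thus (\ref{soliton}) holds for $\rho > 0$, and by continuity
everywhere.
\end{proof}

If there are no factors $M_i$, then (\ref{system}) is Liouville's equation
$\Delta f = c^2 e^{2f}$. For $c > 0$ its solution
\[
\phi_c = -\log\left(1 - \frac{c^2\rho^2}{4}\right)
       = \sum_{k \geq 1} \frac{1}{k} \left(\frac{c\rho}{2}\right)^{2k}
\]
has radius of convergence $2/c$. It gives $\rho = \frac{2}{c}\tanh\frac{ct}{2}$,
which is the cigar.

\section{\bf Power series solutions}

We now solve (\ref{system}) for every choice of $c \geq 0$ and $l_i > 0$. Define
positive numbers $b$ and $b_i$ by
\[
b^2 = c^2 + \sum d_i a_i, \qquad b_i^2 = c^2 + (d_i - 1)\, a_i.
\]
For formal series, $p \preceq q$ will mean that $q - p$ has nonnegative coefficients.

\begin{lemma} \label{series}
The system $(\ref{system})$ has a unique solution in formal power series in $\rho^2$
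without constant term, and $0 \preceq f \preceq w$, $0 \preceq x_i \preceq w$. The
radius of convergence $\alpha$ of $w$, as a series in $\rho$, satisfies
\begin{equation} \label{radius}
2/b \leq \alpha \leq 2/b_i.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta \rho^{2k+2} = 4(k+1)^2 \rho^{2k}$. Also, if $y$ has no constant term,
the coefficient of $\rho^{2k}$ in $e^{2y}$ is a polynomial, with nonnegative
coefficients, in those of $\rho^2, \ldots, \rho^{2k}$ in $y$. Hence (\ref{system})
determines $f$ and the $x_i$ recursively. As $w$ and $w - x_i$ are combinations of
the unknowns with nonnegative weights, every coefficient so obtained is nonnegative.

The same induction on $k$ shows, for such a series $y \succeq 0$ and $\beta > 0$, that
$\Delta y \preceq \beta^2 e^{2y}$ implies $y \preceq \phi_\beta$, and that
$\Delta y \succeq \beta^2 e^{2y}$ implies $y \succeq \phi_\beta$. Now
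$0 \preceq w - x_i \preceq w$, so (\ref{system}) gives
\[
\Delta w \preceq b^2 e^{2w}, \qquad \Delta (w - x_i) \succeq b_i^2\, e^{2(w - x_i)}.
\]
Therefore $\phi_{b_i} \preceq w - x_i \preceq w \preceq \phi_b$, and (\ref{radius})
follows.
\end{proof}

Lemma \ref{reduction} now provides a solution of (\ref{soliton}) on
$B \times M \cong \R^2 \times M$, where $B$ is the disc of convergence of $w$. The
function $t$ is the distance from $Z = \{0\} \times M$. Since $x_i$ begins with
$a_i\rho^2/4$, we see from (\ref{first}) that $L_1$, $L_i$ and $\xi$ are positive
off $Z$.

For completeness we use Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series
with nonnegative coefficients and radius of convergence $\alpha \in (0,\infty)$ has no
analytic continuation across the point $\alpha$.

\begin{lemma} \label{complete}
We have $t \to \infty$ as $\rho \to \alpha$. Hence $\bar g$ is complete.
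\end{lemma}

\begin{proof}
Suppose that the increasing function $w$ is bounded on $[0, \alpha)$. Then so are the
right-hand sides of (\ref{system}), and hence $f$, $x_i$ and their first derivatives
have finite limits at $\alpha$. As (\ref{system}) is a regular analytic system near
$\rho = \alpha$, the solution continues analytically across this point, contrary to
Pringsheim's theorem. So $V = \rho e^w \to \infty$.

On the other hand $g_i \geq l_i$, so (\ref{Veq}) gives $\ddot V \leq b^2 V$. Thus
$e^{-bt}(\dot V + bV)$ is non-increasing, and it equals $1$ at $t=0$. Since
$\dot V > 0$ we get $bV \leq e^{bt}$, and so $t \to \infty$. The distance from the
compact set $Z$ is therefore a proper function.
\end{proof}

It remains to tell the metrics apart. Isometric factors could be permuted, so we
restrict the parameters to the open set $a_2 < \cdots < a_r$.

\begin{lemma} \label{distinct}
The scalar curvature of $\bar g$ equals $c^2$ along $Z$. If two of the metrics with
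$a_2 < \cdots < a_r$ are homothetic, then their parameters $(c^2, a_2, \ldots, a_r)$
are proportional.
\end{lemma}

\begin{proof}
The first claim is the trace of (\ref{soliton}), as $u = -c^2\rho^2/4 + O(\rho^4)$.

The submanifold $Z$ is fixed by the rotations of $B$, so it is totally geodesic. It
contains every compact totally geodesic submanifold of positive dimension, because the
level sets of $t$ are strictly convex and so $t$ cannot have a positive maximum on
such a submanifold. A homothety must therefore take $Z$ to $Z$. It multiplies $c^2$
and the Ricci eigenvalues of the induced metric $\sum l_i^2 h_i$ by a common factor,
and these eigenvalues are the $a_i$.
\end{proof}

\section{\bf Soliton solutions}

In this section $c > 0$, so the solitons are nontrivial by Lemma \ref{distinct}. To
find their behaviour as $t \to \infty$ we use the following fact:
\begin{equation} \label{hopital}
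\text{if } \ \dot y + P y = Q, \quad P \to P_\infty > 0, \quad Q \to Q_\infty,
\quad \text{then } \ y \to Q_\infty/P_\infty.
\end{equation}
This is l'H\^opital's rule for the quotient of $y e^{\int P}$ by $e^{\int P}$.

By (\ref{normal}) and (\ref{cons}), the positive function $\xi$ decreases to a limit
$\xi_\infty \geq c$. Each $g_i$ increases, so $\lambda_i/g_i^2$ has a limit $\kappa_i$.
Applying (\ref{hopital}) to (\ref{tang}), we find $L_1 \to 0$ and
$L_i \to \kappa_i/\xi_\infty$. Then $\dot\xi$ has a limit by (\ref{normal}), and this
limit is zero because $\xi$ converges. So all the $\kappa_i$ vanish, and (\ref{cons})
gives $\xi_\infty = c$. In particular $\dot u \to -c$, so the gradient of $u$ is
bounded and is a complete vector field.

Finally, (\ref{tang}) may be written as
\[
\frac{d}{dt}(g_i \dot g_i) + (\xi - 2L_i)\, g_i \dot g_i = \lambda_i.
\]
By (\ref{hopital}) again, $g_i \dot g_i \to \lambda_i/c$, and hence
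$g_i^2/t \to 2\lambda_i/c$. We already know from Lemma \ref{complete} that
$\rho \to \alpha$. The volume of a level set of $t$ is thus asymptotic to a positive
multiple of $t^{(n-1)/2}$. Integrating gives the volume growth of balls, since $t$
differs from the distance to a fixed point by a bounded amount.

Together with the lemmas of \S 2, this proves the main theorem of \cite{BDGW}.

\begin{thm} \label{mainthm}
Let $(M_i, h_i)$, $2 \leq i \leq r$, be closed Einstein manifolds with Einstein
constants $\lambda_i > 0$. For all $c > 0$ and $l_2, \ldots, l_r > 0$, the manifold
$\R^2 \times M_2 \times \cdots \times M_r$, of dimension $n+1$, carries a complete,
real analytic, nontrivial steady gradient Ricci soliton of the form $(\ref{metric})$
with $g_i(0) = l_i$ and $\dot u \to -c$. To leading order as $t \to \infty$, the
metric is
\[
dt^2 + \alpha^2 d\theta^2 + t\, {\sf h}_\infty,
\qquad {\sf h}_\infty = \frac{2}{c} \sum \lambda_i h_i.
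\]
Here $\alpha > 0$ satisfies $(\ref{radius})$, and the product metric ${\sf h}_\infty$
is Einstein with constant $c/2$. The volume of a ball of radius $t$ about a fixed point
is asymptotic to a positive multiple of $t^{(n+1)/2}$.

The solitons with $c = 1$ and $\lambda_2/l_2^2 < \cdots < \lambda_r/l_r^2$ form an
$(r-1)$-parameter family, no two members of which are homothetic. \qed
\end{thm}

\begin{rmk}
These are the same metrics as in \cite{BDGW}. Indeed, the solitons there satisfy
$\ddot u + \xi \dot u = C$ with $C < 0$. With $c^2 = -C$ and $u(0) = 0$, this equation
and (\ref{tang}) become (\ref{system}). A smooth radial solution of (\ref{system})
vanishing at the origin is unique, by Gronwall's inequality and the formula
$y(\rho) = \int_0^\rho s \log(\rho/s)\, \Delta y(s)\, ds$.
\end{rmk}

\begin{rmk}
In \cite[\S 5, Example 1]{BDGW} it is observed numerically, for $c = 1$, that $\alpha$
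appears never to exceed $2$, and that it is small when the $l_i$ are small. Both
observations follow from (\ref{radius}), for any number of factors. The lower bound
in (\ref{radius}) shows that $\alpha \to 2$ when all $l_i \to \infty$, so the
constant $2$ is sharp.
\end{rmk}

\section{\bf Complete Ricci-flat metrics}

We now take $c = 0$. Then $f = 0$, so the complete metrics of \S 2 are Ricci-flat, and
again $\rho \to \alpha$. Only the growth of the $g_i$ has to be determined.

In this case $\xi = L_1 + \sum d_i L_i$. From (\ref{normal}) and the Cauchy-Schwarz
inequality we get $\frac{d}{dt}(1/\xi) \geq 1/n$, and hence the usual mean curvature
bound $\xi \leq n/t$. So (\ref{cons}) gives $d_i\lambda_i/g_i^2 \leq n^2/t^2$. In the
other direction, (\ref{tang}) and the inequalities $\xi \geq d_i L_i > 0$ give
\[
g_i \ddot g_i = \lambda_i - (\xi - L_i) L_i\, g_i^2
   \leq \lambda_i - (d_i - 1)\, \dot g_i^2.
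\]
As $\dot g_i(0) = 0$, it follows that $\dot g_i$ never exceeds
$\sqrt{\lambda_i/(d_i - 1)}$. With Lemma \ref{distinct}, we obtain the following.

\begin{thm} \label{flatthm}
Let the $M_i$ be as in Theorem \ref{mainthm}. For all $l_2, \ldots, l_r > 0$ there is
a complete real analytic Ricci-flat metric of the form $(\ref{metric})$ on
$\R^2 \times M_2 \times \cdots \times M_r$ with $g_i(0) = l_i$. The function $\rho(t)$
increases to a finite limit, and
\[
\frac{\sqrt{d_i\lambda_i}}{n}\; t \;\leq\; g_i(t) \;\leq\;
l_i + \sqrt{\frac{\lambda_i}{d_i - 1}}\; t \qquad (t \geq 0).
\]
The metrics with $1 = \lambda_2/l_2^2 < \cdots < \lambda_r/l_r^2$ form an
$(r-2)$-parameter family, no two members of which are homothetic. \qed
\end{thm}

\begin{rmk}
The corresponding existence theorem in \cite[\S 4]{BDGW} places $g_i^2$ between
multiples of $t^{2-\epsilon}$ and $t^{2+\epsilon}$ for large $t$, and the bounds above
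allow $\epsilon = 0$. The proof given there goes through the convergence of the
rescaled trajectories to a stationary point. We do not need that statement, and have
not reproved it.
\end{rmk}

\end{document}
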